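\documentclass{article}
\usepackage{amsmath, amssymb, amsfonts}
\title{On an accelerating black hole spacetime without conical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\numberwithin{equation}{section}
\maketitle

\begin{abstract}
The conformal Schwarzschild-de Sitter metric describes an accelerating mass without a string or strut, but its source violates the null energy condition on a whole hemisphere. We show that no time-independent conformal factor can cure this and keep the acceleration, and that a change of the mass term does cure it. We obtain an exact family of accelerating black holes with independent mass, acceleration, rotation, charge and cosmological constant of either sign. The axis is smooth. Whenever a black hole horizon exists, the source (an anisotropic fluid and a Maxwell field) obeys the dominant energy condition from the horizon to conformal infinity. Among all radial functions with the same horizon, ours gives the smallest non-negative energy density at every exterior point. The density has a direction-dependent limit at infinity, which we prove to be unavoidable for static metrics of this form. The static neutral solution follows from a scalar field Lagrangian and extends to every higher dimension. Its extremal case and weak field limit are also given.
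\end{abstract}

\section{Introduction}

In the C-metric \cite{KW} and in its versions with rotation, charge and a cosmological constant $\Lambda$ \cite{PD,PG1,PG2}, a black hole (BH) is accelerated by a conical singularity on the axis. Ernst removed the singularity by means of an external electromagnetic or gravitational field \cite{E}. Rotating solutions were given by Bi\v{c}\'ak and Kofro\v{n} \cite{BK} and by Astorino \cite{A}. More recently, charged BHs have been balanced in a Bertotti-Robinson field \cite{Al,OP}, and Astorino et al.\ \cite{ADOPV} put the rotating solution in a simple form. These spacetimes need no matter besides a Maxwell field, but they all have $\Lambda=0$.

For $\Lambda\neq0$, Charmousis et al.\ \cite{CKP} and Anabal\'on and Maeda \cite{AM} found cases in which a conformally coupled scalar removes the singularity. Such a field is not bound by the energy conditions in general. One may also replace the string by a vortex, in an approximate treatment \cite{V}, or study regularizations of its stress tensor \cite{Ko}. Kinnersley's photon rocket \cite{Ki} has a smooth axis and can have positive energy, but it must then lose mass. In more than four dimensions no analogue of the C-metric is known (see \cite{CDJ}).

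Our starting point is the proposal of Culetu \cite{C}, who multiplied the Schwarzschild-de Sitter (S-deS) metric by the conformal factor of the C-metric. The resulting spacetime is static and has a smooth axis. Its source is an anisotropic fluid with radial pressure $p_r=-\rho$. Culetu examined three parameter regimes and found that the energy conditions hold at best in part of the spacetime.

Here we keep the conformal factor, the type of the fluid and the weak field limit of \cite{C}, and obtain a source that obeys the dominant energy condition (DEC), hence also the weak and null ones (WEC, NEC). No parameter has to be small. To our knowledge this is the first exact family of stationary accelerating BHs that combines rotation, $\Lambda\neq0$, a smooth axis and the DEC.

Sec.~2 shows why the S-deS conformal class must be abandoned. Sec.~3 contains the new metric, its stress tensor and the proof of the energy conditions. In Sec.~4 we show that the source is minimal and study it at infinity. The static and extremal cases are treated in Sec.~5, together with the Lagrangian and the higher-dimensional solution. Sec.~6 deals with the weak field limit and Sec.~7 concludes. We set $G=c=1$ and write $x=\cos\theta$.

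\section{Conformal Schwarzschild-de Sitter metric}

The line element of \cite{C} is
\begin{equation}
ds^2=\frac{1}{\omega^2}\left(-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2\right),\qquad f=1-\frac{2m}{r}-\frac{r^2}{b^2},
\label{sds}
\end{equation}
with $\omega=1+arx$. Here $m$ is the mass, $a$ the acceleration and $b$ the deS radius. If $p$ denotes the transversal pressure, the stress tensor found there gives
\begin{equation}
\rho+p=-\frac{3am\,x\,\omega}{4\pi r^2}.
\end{equation}
Thus the NEC fails for all $\theta<\pi/2$ whenever $am>0$.

Let us see whether another factor $\omega$ can do better. In $n+2$ dimensions, the Einstein tensors of $g=\omega^{-2}\hat g$ and $\hat g$ are related by
\begin{equation}
G^\mu_{~\nu}=\omega^2\hat G^\mu_{~\nu}+n\omega\left(\hat\nabla^\mu\hat\nabla_\nu\omega-\delta^\mu_\nu\hat\Box\omega\right)+\frac{n(n+1)}{2}(\hat\nabla\omega)^2\delta^\mu_\nu .
\label{conf}
\end{equation}
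When $\hat g$ is an Einstein metric, the NEC for $g$ therefore says that $\omega$ is convex along the affinely parametrized null geodesics of $\hat g$. Folkestad and Hern\'andez-Cuenca \cite{FH} used this fact to prove rigidity theorems, and applied it to the circular photon orbits of the BTZ metric. We apply it to the photon sphere.

Take $0<27m^2<b^2$. Let $\omega(r,\theta,\phi)>0$ be any $C^2$ function for which \eqref{sds} obeys the NEC between the two horizons. Along a circular photon orbit at $r=3m$, $\omega$ is periodic and convex, so it is constant. Any two points of that sphere lie on a great circle, so $\omega$ takes a single value $\omega_0$ on it.

The other null geodesics satisfy $\dot r^2=E^2-L^2f/r^2$, and $f/r^2$ has its unique maximum at $r=3m$. Choosing $E^2/L^2$ equal to this maximum, we get through every point a geodesic that tends to $r=3m$ at infinite affine parameter. A convex function with a finite limit at $+\infty$ is never smaller than that limit. Hence
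\begin{equation}
\omega\geq\omega_0=\omega|_{r=3m}
\label{minp}
\end{equation}
in the whole static region.

Suppose now that, as $m\to0$, such factors converge uniformly near $r=0$ to a positive function $\omega_*$ that is $C^1$ at the origin. By \eqref{minp}, $\omega_*$ has a minimum there. The proper acceleration of the worldline $r=0$ in the limiting metric is $|\hat\nabla\omega_*|$, and so it vanishes. In other words, \emph{a time-independent rescaling of the S-deS metric that obeys the NEC cannot reduce to an accelerated particle in the weak field limit.} We must change $f$ instead.

\section{Rotating and charged metric}

Consider a line element of the Pleba\'nski-Demia\'nski form \cite{PD},
\begin{equation}
ds^2=\frac{1}{\omega^2}\left(-\frac{Q}{\Sigma}\sigma^2+\frac{\Sigma}{Q}dr^2+\frac{\Sigma}{X}dx^2+\frac{X}{\Sigma}\tau^2\right),
\label{met}
\end{equation}
where $\omega=1+arx$, $\Sigma=r^2+j^2x^2$ and
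\[
\sigma=dt-j(1-x^2)d\phi,\qquad \tau=j\,dt-(r^2+j^2)d\phi .
\]
We choose
\begin{equation}
\begin{split}
Q&=(r^2+j^2)(1-\lambda r^2)+e^2(1-a^2r^2)-2m(r-aj^2)(1+ar)^3,\\
X&=(1-x^2)\left[1+(\lambda j^2+a^2e^2)x^2\right].
\end{split}
\label{QX}
\end{equation}
Here $j$ is the rotation parameter and $e$ the charge parameter. The constant $\lambda$ replaces $1/b^2$ and may have either sign. We assume only
\begin{equation}
m>0,\qquad a>0,\qquad j\geq0,\qquad |\lambda|j^2<1 .
\label{range}
\end{equation}
For $\lambda<0$ the last inequality is the usual bound on rotation in anti-de Sitter space. At $a=0$ the metric is Kerr-Newman-(anti-)deS, and at $m=0$ it is the massless member of the family in \cite{PG2}. The new ingredient is the mass term, which enters $Q$ but not $X$. We shall use the abbreviations
\begin{equation}
\eta=1+ar,\quad \xi=r-aj^2,\quad \xi_x=r-aj^2x^3,\quad q=\xi\eta^3,\quad \epsilon=a^2j^2 .
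\end{equation}

We first check regularity. Since $\tau=j\sigma-\Sigma\,d\phi$, the metric $\hat g$ in the parentheses of \eqref{met} can be written as
\begin{equation}
\hat g=-\frac{Q-j^2X}{\Sigma}\sigma^2-2jX\sigma\,d\phi+\Sigma\left(\frac{dr^2}{Q}+\frac{dx^2}{X}+X\,d\phi^2\right).
\end{equation}
The function $X$ is even, and it is positive for $|x|<1$. If $\phi$ has the period $2\pi/(1+\lambda j^2+a^2e^2)$, then $dx^2/X+Xd\phi^2$ is smooth at both poles. The forms $\sigma$ and $Xd\phi$ are smooth there too. So there is neither a conical singularity nor a Misner string.

At a root of $Q$ we replace $t$ and $\phi$ by $t+\int(r^2+j^2)dr/Q$ and $\phi+\int j\,dr/Q$. The first two terms in \eqref{met} become $-Q\sigma^2/\Sigma+2\sigma\,dr$, with $\sigma$ built from the new coordinates, and this is regular. Finally, as for the C-metric, the coordinate $u=1/r$ extends the spacetime through $r=\infty$, because $u^4Q$ and $u^2\Sigma$ are polynomials in $u$. Conformal infinity lies at $u+ax=0$.

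\medskip
We now compute the source, at first for arbitrary $Q(r)$ and $X(x)$. A prime denotes the derivative of a function with respect to its argument. The metric $\hat g$ has Carter's form \cite{Ca,FKK}. In the orthonormal frame along $\sigma,dr,dx,\tau$, its mixed Einstein tensor is $\mathrm{diag}(\hat G_1,\hat G_1,\hat G_2,\hat G_2)$, with
\begin{equation}
\hat G_1=\frac{X''}{2\Sigma}+\frac{rQ'-Q-j^2(xX'-X)}{\Sigma^2},\qquad \hat G_1+\hat G_2=\frac{Q''+X''}{2\Sigma}.
\end{equation}
The Hessian of $\omega$ is diagonal in the same frame. Indeed,
\[
\hat\nabla_r\hat\nabla_x\omega=a-\frac{aj^2x^2}{\Sigma}-\frac{ar^2}{\Sigma}=0 .
\]
In the $(t,\phi)$ block the Hessian is half the derivative of the metric coefficients along $\hat\nabla\omega=(a/\Sigma)(xQ\partial_r+rX\partial_x)$, and the $\sigma\tau$ terms cancel by $\Sigma\,d\phi=j\sigma-\tau$. The eigenvalues are $(h_1,h_1,h_2,h_2)$, where
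\begin{equation}
h_1=\frac{axQ'}{2\Sigma}-\frac{arx(Q-j^2X)}{\Sigma^2},\qquad h_2=\frac{arX'}{2\Sigma}+\frac{arx(Q-j^2X)}{\Sigma^2}.
\end{equation}
We also have $(\hat\nabla\omega)^2=a^2(x^2Q+r^2X)/\Sigma$. Then \eqref{conf} gives $G^\mu_{~\nu}=\mathrm{diag}(G_1,G_1,G_2,G_2)$, with
\begin{equation}
\begin{split}
\Sigma^2G_1={}&\omega\xi_xQ'-(\omega+3ax\xi_x)Q+\tfrac12\omega^2\Sigma X''\\
&-\omega(j^2x\omega+2ar\Sigma)X'+\left[j^2\omega(1+3arx)+3a^2r^2\Sigma\right]X
\end{split}
\label{G1}
\end{equation}
and with the scalar curvature
\begin{equation}
R=-2(G_1+G_2)=-\frac{\omega^5}{\Sigma}\left[\partial_r^2\left(\frac{Q}{\omega^3}\right)+\partial_x^2\left(\frac{X}{\omega^3}\right)\right].
\label{R}
\end{equation}

Both expressions are linear in the pair $(Q,X)$. The $m=0$ part of \eqref{QX} is the sum of the following four pairs, with the weights shown:
\[
\begin{array}{c|c|c|c}
(Q,X)&\text{weight}&G_1&R\\ \hline
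(r^2,\,-x^2)&1-\lambda j^2-a^2e^2&0&0\\
(j^2,\,1)&1&3a^2&-12a^2\\
(r^4,\,j^2x^4)&-\lambda&3&-12\\
(1,\,-a^2x^4)&e^2&-\omega^4/\Sigma^2&0
\end{array}
\]
The last row is the contribution of the Maxwell field
\begin{equation}
F=-d\left(\frac{er\sigma}{\Sigma}\right)=\frac{e}{\Sigma^2}\left[(r^2-j^2x^2)\,dr\wedge\sigma+2jrx\,dx\wedge\tau\right].
\end{equation}
Its dual is $\pm d(ex\tau/\Sigma)$ for any $Q$ and $X$, so it has no sources. Its energy density is $e^2\omega^4/(8\pi\Sigma^2)$. We conclude that
\begin{equation}
G_{\mu\nu}+\Lambda g_{\mu\nu}=8\pi\left(T^{\rm em}_{\mu\nu}+T_{\mu\nu}\right),\qquad \Lambda=3(\lambda-a^2),
\label{ein}
\end{equation}
where $T^\mu_{~\nu}=\mathrm{diag}(-\rho,-\rho,p,p)$ comes from the remaining pair $(-2mq,0)$.

For this pair $G_1=-8\pi\rho$ and $R=16\pi(\rho-p)$. In \eqref{G1} we use $q'=\eta^3+3a\xi\eta^2$, $\omega-x\eta=1-x$ and $\xi_x-\xi=aj^2(1-x^3)$. The result is
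\begin{equation}
\rho=\frac{ma(1-x)\eta^2}{4\pi\Sigma^2}N_0,\qquad N_0=3\xi\xi_x+j^2(1+x+x^2)\omega\eta .
\label{rho}
\end{equation}
In \eqref{R} we use $\partial_r(\eta/\omega)=a(1-x)/\omega^2$ and $\omega-ax\xi=1+\epsilon x$, and find
\begin{equation}
\rho-p=\frac{3ma(1-x)\eta}{4\pi\Sigma}N_-,\qquad N_-=(1+\epsilon x)\eta+a(1-x)\xi .
\label{minus}
\end{equation}
The combination $2\rho-(\rho-p)$ contains $2\eta N_0-3\Sigma N_-$. This is a quadratic polynomial in $j^2$, whose coefficients in increasing order are $3r^2\omega$, $[3+3a^2r^2x^2-(1-x)^2\eta^2]\omega$ and $3a^2x^2\omega$. Therefore
\begin{equation}
\begin{split}
\rho+p&=\frac{ma(1-x)\eta\omega}{4\pi\Sigma^2}N_+,\\
N_+&=3(r^2+j^2)(1+\epsilon x^2)-j^2(1-x)^2\eta^2 .
\end{split}
\label{plus}
\end{equation}
To find the sign of $N_+$, we introduce $s=\xi/\eta$. It satisfies
\begin{equation}
\frac{ds}{dr}=\frac{1+\epsilon}{\eta^2},\qquad (1+\epsilon)(r^2+j^2)=\eta^2(s^2+j^2),
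\label{s}
\end{equation}
and the second identity leads to
\begin{equation}
\frac{(1+\epsilon)N_+}{\eta^2}=(1+\epsilon x^2)(3s^2-j^2)+j^2(1+x)\left[3-x+\epsilon(3x-1)\right].
\label{Nplus}
\end{equation}

\medskip
We turn to the horizons. By a \emph{BH horizon} we mean a root $r_h$ of $Q$ with
\begin{equation}
0<r_h<1/a,\qquad Q'(r_h)\geq0 .
\label{hor}
\end{equation}
The first condition says that the horizon is a compact sphere which does not reach infinity. The second holds at an event horizon, degenerate or not. Every nondegenerate Kerr-Newman-(anti-)deS event horizon persists for small $a$. So such roots exist on an open set of the five parameters, which includes positive, zero and negative $\Lambda$.

If $0<r<1/a$ and $r\leq aj^2$, then $r<j$, and \eqref{range} gives $Q>0$. Hence $aj^2<r_h<1/a$, which implies $\epsilon<1$ and $s(r_h)>0$. We claim that in fact
\begin{equation}
s(r_h)\geq j/\sqrt3 .
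\label{claim}
\end{equation}
There are two cases, and in both we use \eqref{s}.

i) $\lambda\geq0$. We have
\[
\frac{Q}{r^2+j^2}=1-\lambda r^2+e^2\,\frac{1-a^2r^2}{r^2+j^2}-2m(1+\epsilon)\,\frac{\eta^2s}{s^2+j^2}.
\]
For $0<s<j$ no term increases with $r$, and the last has a negative derivative.

ii) $\lambda<0$. We write $1-\lambda r^2=(1+\lambda j^2)+|\lambda|(r^2+j^2)$ and obtain
\[
\frac{Q}{q}=\frac{1+\lambda j^2}{1+\epsilon}\,\frac{s^2+j^2}{s\eta^2}+\frac{|\lambda|}{(1+\epsilon)^2}\,\frac{(s^2+j^2)^2}{s}+e^2\,\frac{1-ar}{\xi\eta^2}-2m .
\]
For $0<s<j/\sqrt3$ and $r<1/a$, the first two terms have negative derivatives and the third does not increase.

In either case, a root with $0<s<j/\sqrt3$ and $r<1/a$ has $Q'<0$. This proves \eqref{claim}.

\medskip
We can now read off the energy conditions. The exterior region, including the parts beyond any cosmological or acceleration horizon, is
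\begin{equation}
-ax<u\leq1/r_h .
\label{ext}
\end{equation}
There $aj^2|u|<1$, so the four quantities
\[
\frac{\omega}{r}=u+ax,\quad \frac{\eta}{r}=u+a,\quad \frac{\xi}{r}=1-aj^2u,\quad \frac{\xi_x}{r}=1-aj^2x^3u
\]
are positive. When \eqref{rho}--\eqref{plus} are written in terms of them and of $\Sigma/r^2=1+j^2x^2u^2$, all powers of $r$ cancel. Thus $\rho\geq0$ and, since $\epsilon<1$, also $\rho-p\geq0$.

Next, $s=(1-aj^2u)/(u+a)$ decreases with $u$, so \eqref{claim} gives $3s^2\geq j^2$ throughout \eqref{ext}. The square bracket in \eqref{Nplus} is linear in $x$, with the positive values $4(1-\epsilon)$ and $2(1+\epsilon)$ at the poles. Hence $\rho+p\geq0$.

We have shown that $\rho\geq|p|$, while $p_r=-\rho$. This is the DEC. It extends by continuity to the horizons and the axis, where the frame degenerates. Our main result follows.

\begin{quote}
\emph{For all parameters in the range \eqref{range}, the metric \eqref{met}--\eqref{QX} has a smooth axis and solves \eqref{ein}. If it has a BH horizon, the fluid obeys the DEC on that horizon and at every point outside it.}
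\end{quote}

The Maxwell field obeys the DEC as well. So does the cosmological term when $\Lambda\geq0$, if one counts it as part of the source as in \cite{C}. For $j=0$ and any charge, the formulae reduce to
\begin{equation}
\rho=-p_r=\frac{3m}{4\pi}\,\zeta(u+a)^2,\qquad p=-\frac{\zeta}{u+a}\,\rho,\qquad \zeta=a(1-x).
\label{stat}
\end{equation}
Since $0\leq\zeta<u+a$, the DEC then holds \emph{everywhere}, inside the BH too. The static fluid has $p<0$ for $\theta\neq0$, so it does not obey the strong energy condition.

\section{Minimal source and conformal infinity}

The mass term in \eqref{QX} is singled out by an extremal property. Keep $a,j,e,\lambda$ and $X$ fixed, and take any other $C^2$ radial function that vanishes at the same $r_h$. Since $u^4q>0$ for $-a<u\leq1/r_h$, this amounts to replacing $m$ in \eqref{QX} by a function $M(u)$ with $M(1/r_h)=m$. By \eqref{G1}, the new fluid density is
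\begin{equation}
\tilde\rho=\frac{M}{m}\,\rho-\frac{u^2\omega\xi_xq}{4\pi\Sigma^2}\,\frac{dM}{du}.
\end{equation}
The factor $u^2\omega\xi_xq/\Sigma^2$ is positive in \eqref{ext}. The half-axis $x=1$ covers the whole range of $u$, and $\rho$ vanishes on it. So $\tilde\rho\geq0$ forces $dM/du\leq0$, and then $M\geq m$ in the exterior. It follows that
\begin{equation}
\tilde\rho\geq\rho
\end{equation}
at every exterior point, with equality everywhere only for $M\equiv m$. Thus \emph{among all radial functions with a given horizon and a non-negative fluid density, \eqref{QX} is the unique one whose density is least at every exterior point.}

This minimal density does not vanish at infinity. At $u=-ax$, \eqref{rho} becomes
\begin{equation}
\rho_\infty=\frac{3ma^3(1-x)^3(1+\epsilon x)}{4\pi(1+\epsilon x^4)}.
\label{inf}
\end{equation}
The metric of \cite{C} has a direction-dependent limit of the same order $ma^3$. We now show that in the static case no choice of $Q$ and $X$ can avoid this.

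For $j=0$, put $\psi=u+ax$ and $V(u)=u^4Q$. Then \eqref{met} reads
\begin{equation}
ds^2=\frac{1}{\psi^2}\left(-V\,dt^2+\frac{du^2}{V}+\frac{dx^2}{X}+X\,d\phi^2\right).
\label{prod}
\end{equation}
Let $V$ and $X$ be arbitrary smooth functions on $[-a,u_h]$ and $[-1,1]$, where $u_h>a$ and $X>0$ for $|x|<1$. A smooth axis requires
\begin{equation}
X(\pm1)=0,\qquad X'(-1)=-X'(1)>0 .
\label{axis}
\end{equation}
A BH horizon at $r_h=1/u_h$ requires $V(u_h)=0$ and $V'(u_h)\leq0$. From \eqref{conf},
\begin{equation}
\begin{split}
G_1&=\tfrac12\psi^2X''-\psi(V'+2aX')+3(V+a^2X),\\
G_2-G_1&=\psi Y,\qquad Y(u,x)=\tfrac12\psi(V''-X'')-V'+aX' .
\end{split}
\end{equation}
The NEC is equivalent to $Y\geq0$.

Assume \eqref{axis} and the NEC. Assume also that the total energy density has the same limit in all directions, that is, $V(-ax)+a^2X(x)$ is constant. Differentiation gives
\begin{equation}
V'(-ax)=aX'(x),\quad V''(-ax)=-X''(x),\quad aV'''(-ax)=X'''(x).
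\label{match}
\end{equation}
For $-1\leq y<x\leq1$, two integrations by parts then show that
\begin{equation}
Y(-ay,x)=-\frac a2\int_y^x(v-y)(x-v)X''''(v)\,dv .
\end{equation}
Since the interval is arbitrary, $X''''\leq0$. On the other hand, \eqref{axis} gives
\begin{equation}
\begin{split}
\int_{-1}^1(1-x)^2(1+x)X''''dx&=4\left[X''(-1)+X'(-1)\right],\\
\int_{-1}^1(1-x)^2(2+x)X''''dx&=-4X'''(-1).
\end{split}
\end{equation}
Therefore $X''(-1)<0$ and $X'''(-1)\geq0$.

We now move inwards along the half-axis $x=-1$, where $u>a$, and define
\begin{equation}
Z(u)=\frac{V'(u)-aX'(-1)+(u-a)X''(-1)}{(u-a)^2}.
\end{equation}
By \eqref{match}, $Z\to X'''(-1)/(2a)\geq0$ as $u\to a$. Moreover, $Z'=2Y(u,-1)/(u-a)^3\geq0$. Thus $Z\geq0$, and
\begin{equation}
V'(u_h)\geq aX'(-1)-(u_h-a)X''(-1)>0 .
\end{equation}
This excludes a BH horizon. We have proved that \emph{if a metric \eqref{prod} with $a>0$ has a BH horizon and a smooth axis and obeys the NEC outside the horizon, then its energy density at infinity depends on the direction.} The vacuum C-metric escapes this conclusion through its conical singularity.

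\section{Static and extremal cases}

For $j=e=0$ the new metric differs from \eqref{sds} by a single factor:
\begin{equation}
\begin{split}
ds^2&=\frac{1}{(1+ar\cos\theta)^2}\left(-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2\right),\\
f&=1-\frac{2m}{r}(1+ar)^3-\lambda r^2 .
\end{split}
\label{new}
\end{equation}
Its horizons are the solutions of $H(r)=2m$, where
\begin{equation}
H=\frac{r(1-\lambda r^2)}{(1+ar)^3},\qquad H'=\frac{1-2ar-3\lambda r^2}{(1+ar)^4}.
\end{equation}
Take $\lambda=1/b^2>0$ and put $w=\sqrt{a^2+3/b^2}$. For $r>0$, $H$ rises from zero to a single maximum $2m_*$ at $r_*$ and then falls to negative values, with
\begin{equation}
r_*=\frac{1}{a+w},\qquad m_*=\frac{a+w}{3(2a+w)^2}.
\end{equation}
This leaves three possibilities.

i) $m<m_*$. There is a BH horizon at $r_h<r_*<1/(2a)$ and an outer horizon at $r_c>r_*$. The metric is static between them. At either horizon $r_H$, the surface gravity of $\partial_t$ is
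\begin{equation}
\kappa=\frac{|f'(r_H)|}{2}=\frac{|1-2ar_H-3r_H^2/b^2|}{2r_H(1+ar_H)}.
\end{equation}

ii) $m>m_*$. Then $f<0$ for all $r>0$ and there is no BH horizon.

iii) $m=m_*$. The two horizons merge at $r_*$ and $\kappa=0$. Elsewhere $f<0$, so $r$ is a time coordinate. For $a\to0$ this is the extremal case $b^2=27m^2$. For $b=1/a$, where $\Lambda=0$, it occurs at $ma=1/16$.

By \eqref{stat}, the DEC holds everywhere in all three cases.

\medskip
The source of \eqref{new} follows from an action. Let $\Phi$ be a minimally coupled scalar field with values in the unit sphere, whose metric is $\gamma_{AB}$. Regard $\zeta=a(1-\cos\Theta)$ as a function of the polar angle $\Theta$ of that sphere. Take the Lagrangian $-K$, where
\begin{equation}
K=\frac{3m}{4\pi}\,\zeta\left(\sqrt\chi+\zeta\right)^2,\qquad \chi=\tfrac12g^{\mu\nu}\gamma_{AB}\,\partial_\mu\Phi^A\partial_\nu\Phi^B>0 .
\end{equation}
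Here $m$ and $a$ act as coupling constants. The stress tensor is
\begin{equation}
T_{\mu\nu}=\frac{\partial K}{\partial\chi}\,\gamma_{AB}\,\partial_\mu\Phi^A\partial_\nu\Phi^B-Kg_{\mu\nu}.
\end{equation}
For the hedgehog field $\Phi=(\theta,\phi)$, familiar from the global monopole \cite{BV}, we have $\chi=\psi^2$ and $\sqrt\chi+\zeta=u+a$. Then $\rho=-p_r=K$ and $p=\chi\,\partial K/\partial\chi-K$, which is exactly \eqref{stat}.

The scalar field equations $E_A=0$ hold as well. Covariance of the action gives $\nabla^\mu T_{\mu\nu}=E_A\partial_\nu\Phi^A$. The left side vanishes by the Bianchi identity, and $\partial_\nu\Phi^A$ has rank two.

\medskip
The solution also extends to $n+2$ dimensions for any $n\geq2$. In \eqref{new}, let $d\Omega^2$ be the metric of the unit $n$-sphere, with polar angle $\theta$, and take
\begin{equation}
f=1-\frac{2m}{r^{n-1}}(1+ar)^{n+1}-\lambda r^2 .
\end{equation}
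The metric is $\psi^{-2}(-Vdt^2+du^2/V+d\Omega^2)$, with $V=u^2-\lambda-2m(u+a)^{n+1}$. On the two factors of this product, the Hessian of $\psi$ has the eigenvalues $V'/2$ and $-ax$. So \eqref{conf} gives
\begin{equation}
\begin{split}
G_1&=-\tfrac12n(n-1)\psi^2+n\psi\left(nax-\tfrac12V'\right)+\tfrac12n(n+1)\left[V+a^2(1-x^2)\right],\\
G_2-G_1&=\psi^2\left(\tfrac12V''+n-1\right)-n\psi\left(\tfrac12V'+ax\right).
\end{split}
\end{equation}
Substituting $V$, we find \eqref{ein} without a Maxwell field, now with $\Lambda=\frac12n(n+1)(\lambda-a^2)$ and
\begin{equation}
\rho=-p_r=\frac{n(n+1)m}{8\pi}\,\zeta(u+a)^n,\qquad p=-\frac{\zeta}{u+a}\,\rho .
\end{equation}
For small $m$, $f$ changes from negative to positive at some $r_h<1/a$. Hence \emph{in every dimension $n+2\geq4$ and for any $\Lambda$, there are accelerating BHs with a smooth horizon and axis whose fluid source obeys the DEC everywhere.}

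\section{Weak field limit}

As $m\to0$, the metrics \eqref{new} and \eqref{sds} have the same limit. It is a space of constant curvature with $\Lambda=3(1/b^2-a^2)$, which is flat for $b=1/a$ \cite{C}. The acceleration of a static observer is the gradient of $\ln\sqrt{-g_{tt}}$. At $r=0$ it has magnitude $a$ and points towards $\theta=\pi$.

The fluid supplies the corresponding force. Take a sphere with $m\ll r\ll 1/a$ and $r\ll b$. By \eqref{stat}, the radial tension $-p_r$ on it has the resultant
\begin{equation}
\mathcal F=\oint p_r\cos\theta\,dA=\frac{3ma}{2}\int_{-1}^1(x^2-x)\,\frac{\eta^2}{\omega^2}\,dx=ma\left[1+O(ar)\right]
\end{equation}
towards $\theta=\pi$, in agreement with Newton's second law.

At this order the difference between the two metrics is easy to see. The fluid of \eqref{sds} has the density $-3ma\cos\theta/(4\pi r^2)$. It gives the same force, half of it by pushing from behind with negative energy. The factor $(1+ar)^3$ adds the constant $-6ma$ to $f$, which corresponds to an isotropic cloud of radial strings \cite{L}. The cloud exerts no net force, and it is just dense enough to turn $-\cos\theta$ into $1-\cos\theta$. The mass loss plays a similar role in the photon rocket \cite{Ki}, whereas our solution remains static.

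\section{Conclusions}

The violation of the NEC by the conformal S-deS metric is tied to its photon sphere, and it cannot be removed by another time-independent conformal factor without losing the acceleration. It disappears when $m$ is replaced by $m(1+ar)^3$. The rotating and charged version \eqref{met}--\eqref{QX} is a five-parameter family of accelerating BHs with a smooth axis and any sign of $\Lambda$. Its source obeys the DEC on and outside the horizon, and everywhere in the absence of rotation. No other radial function with the same horizon gives a smaller non-negative density at any exterior point.

The fluid extends to infinity, where it has the direction-dependent density \eqref{inf}, so the spacetime is not asymptotically Einstein. We proved this to be necessary for the static metrics \eqref{prod}; the proof does not cover rotation or more general line elements. We gave a Lagrangian for the static neutral solution in four dimensions, while in the other cases the fluid is specified by its stress tensor. A field model for the rotating source and the stability of the solutions remain open.

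\end{document}
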